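\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Sally modules and Itoh's conjecture]{Sally modules with almost minimal second normal Hilbert coefficient and a counterexample to Itoh's conjecture}
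\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second normal Hilbert coefficient of an $\m$-primary ideal in an analytically unramified Cohen-Macaulay local ring satisfies a lower bound due to S.~Itoh. We determine the relevant quotient of the Sally module when this bound is exceeded by one, in every dimension $d\ge2$ and with no assumption on the third coefficient. It is the module of relations on $c$ independent linear forms, where $2\le c\le d$. In particular the normal reduction number is three. We show that every pair $(c,d)$ occurs in a Gorenstein normal domain. We also disprove Itoh's conjecture on the vanishing of the third normal Hilbert coefficient: in a regular local ring of dimension three there are normal ideals with $\e_3=0$ and arbitrarily large reduction number.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question on blow-up algebras is how much of their structure is determined by a few Hilbert coefficients. The answers are especially strong for the filtration by the integral closures of the powers of an ideal, because normality forces part of the local cohomology of the Rees algebra to vanish.

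Let $(R,\m)$ be an analytically unramified Cohen-Macaulay local ring of dimension $d\ge 2$ with infinite residue field. Let $I$ be an $\m$-primary ideal and $J$ a minimal reduction of $I$. The normal Hilbert coefficients of $I$ are defined by
$$\ell_R(R/\ov{I^{n+1}})=\sum_{i=0}^d(-1)^i\,\ov\e_i(I)\binom{n+d-i}{d-i}\qquad(n\gg0).$$
We write $\ov G(I)=\bigoplus_{n\ge0}\ov{I^n}/\ov{I^{n+1}}$, and $\ov{\rm r}_J(I)$ for the least $r$ such that $\ov{I^{n+1}}=J\ov{I^n}$ for all $n\ge r$. Itoh \cite[Theorem 2]{Itoh92} proved that
$$\delta(I):=\ov\e_2(I)-\ov\e_1(I)+\ov\e_0(I)-\ell_R(R/\ov I)\ \ge\ 0,$$
with equality exactly when $\ov{\rm r}_J(I)\le2$. In that case $\ov G(I)$ is Cohen-Macaulay and, for $d\geq 3$, $\ov\e_3(I)=0$. He conjectured that conversely $\ov\e_3(I)=0$ implies $\ov{\rm r}_J(I)\le2$ when $R$ is Gorenstein, and he proved this for $\ov I=\m$. Further cases are treated in \cite{CPR16,KM21}.

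The next value, $\delta(I)=1$, was studied by Masuti, Ozeki, Rossi and Truong \cite{MORT}. They work with the quotient
$$\ov C=\bigoplus_{n\ge2}\ov{I^{n+1}}/J^{n-1}\ov{I^2}$$
of the Sally module, following Vasconcelos \cite{V94} and Vaz Pinto \cite{VP97}. Let $B$ be the fiber ring of $J$, a polynomial ring in $d$ variables. If $d=2$ or $\ov\e_3(I)\neq0$, they prove that $\ov C\cong B(-2)$ \cite[Theorem 3.6]{MORT}. If $d=3$ and $\ov\e_3(I)=0$, they obtain a resolution $0\to B(-3)\to B(-2)^3\to\ov C\to0$ \cite[Theorem 4.3]{MORT}, and they remark that this extends to higher dimension if $\depth\ov G(I)\ge d-2$. They leave open whether the second case ever occurs.

In this paper we settle the case $\delta(I)=1$. In Theorem \ref{main} we prove, with no further hypothesis, that $\delta(I)=1$ if and only if $\ov C$ is the module of relations on $c$ independent linear forms of $B$, for some $2\le c\le d$. Then $\ov{\rm r}_J(I)=3$, the normal Hilbert series is explicit, and $\depth\ov G(I)=d-c+1$ when $c\ge3$. The two theorems of \cite{MORT} concern the cases $c=2$ and $c=d=3$. In Theorem \ref{all} we show that the list cannot be shortened: every pair $2\le c\le d$ occurs in a Gorenstein normal domain.

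Each of these examples with $c\ge3$ contradicts Itoh's conjecture. The simplest one is
$$I=(x_1^4-x_0^4,\ x_2^4-x_0^4)\,\m+\m^6\ \subseteq\ \CC[x_0,x_1,x_2]_{(x_0,x_1,x_2)}.$$
This ideal is normal, and its associated graded ring has Hilbert series
$$\frac{50+84z+4z^2+4z^3-z^4}{(1-z)^3}.$$
So $\ov\e_3(I)=0$ and $\ov G(I)$ is not Cohen-Macaulay. This also answers \cite[Question 4.4]{CPR05} in the negative. Theorem \ref{counter} shows more: for normal ideals of this regular ring, the vanishing of $\e_3$ gives no bound at all on the reduction number. The preprints \cite{Pu22,Pu24} assert that $\ov\e_3(I)=0$ always forces $\ov G(I)$ to be Cohen-Macaulay. Our example shows that this assertion is false. For this reason we have kept the proof of Theorem \ref{counter} elementary and independent of the rest of the paper.

As in \cite{MORT}, the classification rests on Itoh's theorems on local cohomology and on generic hyperplane sections. The new step is to read the free resolution of $\ov C$ from its second local cohomology module. The result is an analogue, one syzygy further on, of the structure theorems of \cite{GNO08,OR17} for adic filtrations, in which ideals of linear forms appear. Our first example has the same shape as that of Huckaba and Huneke \cite{HH99}, namely forms of one degree together with the next power of $\m$. It works because of the classical Cayley-Bacharach property of a complete intersection in the plane. For length formulas for ideals with finitely many base points, see \cite{DC06}.

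\section{Notation and Preliminaries}

We keep the assumptions of the introduction. Put $k=R/\m$, $I_n=\ov{I^n}$ (so $I_n=R$ for $n\le0$), $J=(a_1,\dots,a_d)$ and $\lambda=\ell_R(I_2/JI_1)$. Let $T=R[Jt]$ and $X_i=a_it$, so that $B=T/\m T=k[X_1,\dots,X_d]$. We write $\HH^i(-)$ for local cohomology with support in $T_+$.

The graded $T$-module $\ov C$ is finitely generated and its components have finite length. Hence each $\HH^i(\ov C)_n$ has finite length and vanishes for $n\gg0$. Note that
\begin{equation}\label{gens}
\ov C/T_+\ov C=\bigoplus_{n\ge2}I_{n+1}/JI_n .
\end{equation}
We write the Hilbert series of $\ov G(I)$ and $\ov C$ as $h_I(z)/(1-z)^d$ and $h_{\ov C}(z)/(1-z)^d$. Thus $\ov\e_i(I)=h_I^{(i)}(1)/i!$ and $\ell_R(R/I_1)=h_I(0)$. We shall use the Huneke-Itoh equality $J\cap I_2=JI_1$ \cite{H87,Itoh88} and the following three results.

\begin{prop}[{\cite[Proposition 2.4]{MOR}, see also \cite[Proposition 2.3]{MORT}}]\label{basic}
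\
\begin{enumerate}
\item $\Ass_T\ov C\subseteq\{\m T\}$.
\item $h_I(z)=q(z)-(1-z)h_{\ov C}(z)$, where
$$q(z)=\ell_R(R/I_1)+\big(\ov\e_0(I)-\ell_R(R/I_1)-\lambda\big)z+\lambda z^2.$$
\item Let $\ov C\ne0$. If $\depth_T\ov C<d$, then $\depth\ov G(I)=\depth_T\ov C-1$. Otherwise $\depth\ov G(I)\ge d-1$.
\end{enumerate}
\end{prop}

Differentiating (2) gives
\begin{equation}\label{delta}
\delta(I)=h_{\ov C}'(1)-h_{\ov C}(1).
\end{equation}

\begin{thm}[{\cite[Proposition 13]{Itoh92}}]\label{vanishing}
Let $\ov{\mathcal R'}=\bigoplus_{n\in\mathbb Z}I_nt^n$ and $M=(t^{-1},Jt)R[Jt,t^{-1}]$. Then $\HH^0_M(\ov{\mathcal R'})=\HH^1_M(\ov{\mathcal R'})=0$, and $\HH^2_M(\ov{\mathcal R'})_n=0$ for $n\le0$.
\end{thm}

Let $R^*$ be the localization of the polynomial ring $R[u_1,\dots,u_d]$ at the extension of $\m$. It satisfies our standing assumptions, and $\ov{I^nR^*}=I_nR^*$.

\begin{thm}[{\cite[Theorem 1 and Corollary 8]{Itoh92}}]\label{generic}
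After replacing $R$ by $R^*$, the generators of $J$ can be chosen so that $S=R/(a_d)$ has the following properties.
\begin{enumerate}
\item $\ov{IS}=I_1S$.
\item $\ov{I^nS}=I_nS$ and $(a_d)\cap I_n=a_dI_{n-1}$ for $n\gg0$.
\item $\ov\e_i(IS)=\ov\e_i(I)$ for $i\le d-1$.
\end{enumerate}
\end{thm}

The ring $S$ is analytically unramified by (2) and Rees's criterion \cite{Ree61}. Moreover,
\begin{equation}\label{colon}
(a_d)\cap I_{n+1}=a_dI_n\quad\text{for all }n.
\end{equation}
Indeed, if $a_dy\in I_{n+1}$, then $yJ^s\subseteq I_{n+s}$ for $s\gg0$ by (2), and so $y\in I_n$ by the valuative criterion.

\begin{rem}\label{variable}
Let $I'=(I,u)$ in $R[u]_{(\m,u)}$, where $u$ is an indeterminate. The integral closure of $(I,u)^n$ in $R[u]$ is homogeneous in $u$. Taking homogeneous parts of equations of integral dependence shows that it equals $\bigoplus_j I_{n-j}u^j$. Hence $\ov G(I')$ is a polynomial ring in one variable over $\ov G(I)$, and $h_{I'}=h_I$. Also $I'$ is normal if $I$ is.
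\end{rem}

\section{The structure of the Sally module when $\ov\e_2(I)$ is almost minimal}

We begin with the modules that appear in the classification.

\begin{defn}
Let $U\subseteq B_1$ be a subspace with basis $l_1,\dots,l_c$. We define $Z(U)$ by the exact sequence
\begin{equation}\label{ZU}
0\to Z(U)\to B(-1)^c\xrightarrow{(l_1,\dots,l_c)}B\to B/UB\to0 .
\end{equation}
\end{defn}

If $K_\bullet$ is the Koszul complex on $l_1,\dots,l_c$, then $0\to K_c\to\dots\to K_2$ is the minimal free resolution of $Z(U)$. The next lemma recognizes these modules by conditions which are insensitive to extension of $k$.

\begin{lem}\label{recognize}
Let $2\le c\le d$ and let $W$ be a finitely generated graded $B$-module. Then $W\cong Z(U)$ for some $U$ of dimension $c$ if and only if the following hold.
\begin{itemize}
\item[(a)] $\Tor^B_j(k,W)\cong k(-j-2)^{\binom c{j+2}}$ for all $j\ge0$.
\item[(b)] If $c\ge3$, then $\Ext^j_B(W,B)=0$ for $0<j<c-2$, and the module $\Ext_B^{c-2}(W,B)$ has dimension at most $d-c$.
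\end{itemize}
\end{lem}

\begin{proof}
Necessity follows from the self-duality of the Koszul complex. For $c=2$, condition (a) says that $W\cong B(-2)$, as required.

Assume (a) and (b) with $c\ge3$. Let $F_\bullet$ be the minimal free resolution of $W$, and write $(-)^\vee=\Hom_B(-,B)$. The last map of $F_\bullet$ is $B(-c)\to B(-c+1)^c$. So $\Ext^{c-2}_B(W,B)\cong (B/UB)(c)$, where $U$ is spanned by $c$ linear forms. By (b), $\dim_kU=c$ and
$$F_0^\vee\to F_1^\vee\to\dots\to F_{c-2}^\vee\to (B/UB)(c)\to0$$
is exact. The matrices have linear entries, and $F_0^\vee$ has the same rank $\binom c2$ as $K_{c-2}$. Hence this is the beginning of a minimal free resolution, so it is isomorphic to $K_{c-2}(c)\to\dots\to K_0(c)$. Dualizing again identifies $F_\bullet$ with $K_c\to\dots\to K_2$.
\end{proof}

Next we transfer Itoh's vanishing theorem to $\ov C$.

\begin{lem}\label{lowcoh}
We have $\HH^0(\ov C)=\HH^1(\ov C)=0$. If $d\ge3$, then $\HH^2(\ov C)_n=0$ for $n<0$, and so $\HH^2(\ov C)$ has finite length.
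\end{lem}

\begin{proof}
Put $E_n=I_n$ for $n\le2$ and $E_n=J^{n-2}I_2$ for $n\ge2$. Then $E=\bigoplus_{n\in\mathbb Z}E_nt^n$ is a finitely generated $R[Jt,t^{-1}]$-module. The Huneke-Itoh equality gives $J\cap E_n=JE_{n-1}$ for all $n$. By the Valabrega-Valla criterion for filtered modules \cite[Chapter 1]{RV10}, the sequence $X_1,\dots,X_d$ is therefore regular on $E/t^{-1}E$. Thus $\HH^i_M(E)=0$ for $i\le d$.

The module $\ov{\mathcal R'}/E$ is $t^{-1}$-torsion, and it is isomorphic to $\ov C(-1)$ over $T$. Hence $\HH^i(\ov C)_n\cong\HH^i_M(\ov{\mathcal R'})_{n+1}$ for $i\le d-1$. Now apply Theorem \ref{vanishing}.
\end{proof}

Since $\ov{I^nS}$ may differ from $I_nS$, the formation of $\ov C$ does not commute with hyperplane sections. The following lemma controls the difference.

\begin{lem}\label{section}
Let $d\ge3$, let $S=R/(a_d)$ be as in Theorem \ref{generic}, and put $X=X_d$. Let $C'$ be the module $\ov C$ formed from $IS$ and $JS$.
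\begin{enumerate}
\item Let $i\ge2$. If $i\le d-2$ or $n\ge3-d$, then $\HH^i(\ov C/X\ov C)_n$ embeds in $\HH^i(C')_n$.
\item If $\HH^2(\ov C)=0$, then $\ov C/X\ov C\cong C'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $I'_n=\ov{I^nS}$. By \eqref{colon}, $\ov C/X\ov C=\bigoplus_{n\ge1}I_{n+1}S/J^{n-1}I_2S$. Set
$$D=\bigoplus_{n\ge1}\frac{I'_{n+1}}{J^{n-1}I_2S},\qquad Q=\bigoplus_{n\ge1}\frac{I'_{n+1}}{I_{n+1}S},\qquad L=\bigoplus_{n\ge1}\frac{J^{n-1}I_2'}{J^{n-1}I_2S}.$$
Then $Q$ has finite length, and we have exact sequences of graded $T$-modules
$$0\to\ov C/X\ov C\to D\to Q\to0,\qquad 0\to L\to D\to C'\to0 .$$

We claim that the natural surjection $(I_2'/I_2S)[X_1,\dots,X_{d-1}](-1)\to L$ is injective. Let $F$ be a form of degree $n-1$ with coefficients in $I_2'$ such that $F(a_1,\dots,a_{d-1})\in J^{n-1}I_2S$. After subtracting a form with coefficients in $I_2S$, we may assume that $F(a_1,\dots,a_{d-1})=0$. Since $a_1,\dots,a_{d-1}$ is $S$-regular, the coefficients of $F$ then lie in
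$$JS\cap I_2'=JI_1'=JI_1S\subseteq I_2S.$$
This proves the claim. Consequently $\HH^i(L)_n=0$ whenever $i\ne d-1$ or $n\ge3-d$. As $\HH^i(\ov C/X\ov C)\cong\HH^i(D)$ for $i\ge2$, we obtain (1).

We have $\HH^0(D)=0$, because $\HH^0(L)=\HH^0(C')=0$. So $Q$ embeds in $\HH^1(\ov C/X\ov C)$. The element $X$ is $\ov C$-regular by Proposition \ref{basic}(1), and $\HH^1(\ov C)=0$. Hence $\HH^1(\ov C/X\ov C)$ embeds in $\HH^2(\ov C)(-1)$. If $\HH^2(\ov C)=0$, it follows that $Q=0$, and this gives (2).
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{main}
Let $d\ge2$. The following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\ov\e_2(I)=\ov\e_1(I)-\ov\e_0(I)+\ell_R(R/\ov I)+1$.
\item[$(2)$] $\ov C\cong Z(U)$ as graded $T$-modules, for a subspace $U\subseteq B_1$ of dimension $c$ with $2\le c\le d$.
\end{itemize}
Under these conditions the following hold.
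\begin{itemize}
\item[(i)] $\ov{I^3}/J\ov{I^2}\cong k^{\binom c2}$, and $\ov{I^{n+1}}=J\ov{I^n}$ for all $n\ge3$. Thus $\ov{\rm r}_J(I)=3$.
\item[(ii)] $h_I(z)=q(z)+(1-z)(1-cz)-(1-z)^{c+1}$, with $q(z)$ as in Proposition \ref{basic}.
\item[(iii)] $\ov\e_1(I)=\ov\e_0(I)-\ell_R(R/\ov I)+\lambda+c-1$ and $\ov\e_2(I)=\lambda+c$. For $3\le i\le d$ we have $\ov\e_i(I)=(-1)^c$ if $i=c+1$, and $\ov\e_i(I)=0$ otherwise.
\item[(iv)] $\depth\ov G(I)\ge d-1$ if $c=2$, and $\depth\ov G(I)=d-c+1$ if $c\ge3$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (2). Then $h_{\ov C}(z)=cz-1+(1-z)^c$ by \eqref{ZU}. So \eqref{delta} gives (1), and Proposition \ref{basic}(2) gives (ii) and (iii). Assertion (i) follows from \eqref{gens}. Since $Z(U)$ has depth $d-c+2$, assertion (iv) follows from Proposition \ref{basic}(3).

We prove $(1)\Rightarrow(2)$ by induction on $d$. If $d=2$, then $X_1,X_2$ is a regular sequence on $\ov C$ by Lemma \ref{lowcoh}. By \eqref{gens} and \eqref{delta},
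$$1=\delta(I)=\sum_{n\ge2}(n-1)\,\ell_R(I_{n+1}/JI_n).$$
So $\ov C$ is generated by $\ov C_2\cong k$ and $h_{\ov C}(z)=z^2$. Hence $\ov C\cong B(-2)\cong Z(B_1)$.

Let $d\ge3$. The equality $\m\ov C=0$ and the conditions of Lemma \ref{recognize} descend from $R^*$ to $R$. We may therefore assume that we are in the situation of Lemma \ref{section}. By Theorem \ref{generic} we have $\delta(IS)=1$. By induction $C'\cong Z(U')$ over $B'=B/XB$, where $2\le\dim_kU'\le d-1$. Put $N=\HH^2(\ov C)$.

\medskip
\noindent\emph{Case 1: $N=0$.} Here $\ov C/X\ov C\cong Z(U')$. By Nakayama's lemma $\ov C$ is generated by $\ov C_2\cong Z(U')_2$, so $\m\ov C=0$. Let $c=\dim_kU'$. Since $X$ is $\ov C$-regular, condition (a) of Lemma \ref{recognize} passes from $Z(U')$ to $\ov C$. Moreover we have embeddings
$$\Ext^j_B(\ov C,B)/X\Ext^j_B(\ov C,B)\hookrightarrow\Ext^j_B(\ov C,B')\cong\Ext^j_{B'}(Z(U'),B').$$
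If $c\geq 3$, they show that $\Ext^j_B(\ov C,B)=0$ for $0<j<c-2$, and that $\Ext^{c-2}_B(\ov C,B)$ has dimension at most $(d-1-c)+1$. So (b) holds too, and (2) follows.

\medskip
\noindent\emph{Case 2: $N\ne0$.} We show that $\ov C\cong Z(B_1)$. Call a pair $(i,n)$ \emph{good} if $i\ge2$ and either $i\le d-2$ or $n\ge3-d$. The local cohomology of $B'$ and of $B'(-1)$ vanishes in cohomological degrees at most $d-2$, and also in internal degrees at least $3-d$. Hence Lemma \ref{section}(1) and \eqref{ZU} give, for good pairs,
\begin{equation}\label{embed}
\HH^i(\ov C/X\ov C)_n\hookrightarrow\HH^i(C')_n\cong\HH^{i-2}(B'/U'B')_n .
\end{equation}

By Lemma \ref{lowcoh}, $N/XN$ is a nonzero submodule of $\HH^2(\ov C/X\ov C)$ which lives in degrees $n\ge0\ge3-d$. So $\HH^0(B'/U'B')\ne0$, which means that $B'/U'B'=k$. The right-hand side of \eqref{embed} is therefore $k$ for $(i,n)=(2,0)$, and zero for every other good pair. This has two consequences.

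First, $N/XN\cong k$ is concentrated in degree $0$. So $N$ is generated by $N_0\cong k$, and $N\cong B/\mathfrak a$ for a graded ideal $\mathfrak a$ of finite colength.

Secondly, $\HH^i(\ov C)_n\to\HH^i(\ov C/X\ov C)_n$ is surjective for every good pair. For these pairs the map $X:\HH^{i+1}(\ov C)_{n-1}\to\HH^{i+1}(\ov C)_n$ is then injective. Since local cohomology vanishes in large degrees, we get
\begin{equation}\label{high}
\HH^i(\ov C)=0\ \text{ for }i\ne2,d,\qquad\HH^d(\ov C)_n=0\ \text{ for }n\ge2-d .
\end{equation}

Now tensor $\ov C$ with both the Koszul complex and the \v Cech complex on $\mathbf X=X_1,\dots,X_d$. The Koszul complex becomes exact when any $X_i$ is inverted. So the double complex yields a spectral sequence of graded $T$-modules
$$\HH_p(\mathbf X;\HH^i(\ov C))\Longrightarrow\HH_{p-i}(\mathbf X;\ov C).$$
The degree $n$ part of $\HH_p(\mathbf X;\HH^d(\ov C))$ is a subquotient of a sum of copies of $\HH^d(\ov C)_{n-p}$, where $0\le p\le d$. By \eqref{high}, only the terms with $i=2$ can be nonzero in degrees $n\ge2$. Thus
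\begin{equation}\label{tor}
\HH_j(\mathbf X;\ov C)_n\cong\Tor^B_{j+2}(k,B/\mathfrak a)_n\qquad(j\in\mathbb Z,\ n\ge2).
\end{equation}
For $j=-1$ the left-hand side is zero. Hence $\mathfrak a$ is generated by linear forms, and so $N\cong k$. As $\ov C$ vanishes in degrees less than $2$, formula \eqref{tor} becomes
$$\HH_j(\mathbf X;\ov C)\cong k(-j-2)^{\binom d{j+2}}\qquad(j\ge0).$$
For $j=0$ this shows that $\ov C$ is generated by $\ov C_2$ and that $\m\ov C_2=0$. So $\ov C$ is a $B$-module satisfying condition (a) of Lemma \ref{recognize} with $c=d$. Condition (b) follows from \eqref{high} and $N\cong k$ by local duality. This completes the proof.
\end{proof}

By (ii) we have $c=\deg h_I-1$. Thus $c$ does not depend on $J$, and we denote it by $c(I)$. For $d\ge3$, assertion (iii) shows that the hypothesis $\ov\e_3(I)\ne0$ of \cite[Theorem 3.6]{MORT} is equivalent to $c(I)=2$.

\section{The reduction number when $\ov\e_3(I)=0$}

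In this section we disprove Itoh's conjecture. The ideals considered here are normal, so we omit the bars from the notation.

\begin{thm}\label{counter}
Let $k$ be an infinite field and $R=k[x_0,x_1,x_2]_{(x_0,x_1,x_2)}$. Let $a\ge4$, choose distinct elements $\alpha_1,\dots,\alpha_a\in k$, and put
$$f=\prod_{i=1}^a(x_2-\alpha_ix_0),\qquad g=\prod_{i=1}^a(x_1-\alpha_ix_0),\qquad I=(f,g)\m+\m^{a+2}.$$
\begin{enumerate}
\item $I$ is normal.
\item $\e_3(I)=0$.
\item ${\rm r}_J(I)\ge a-1$ for every minimal reduction $J$, and $\depth G(I)=1$.
\item If $a=4$, then $h_I(z)=50+84z+4z^2+4z^3-z^4$.
\end{enumerate}
\end{thm}

\begin{proof}
We work with the corresponding graded ideals of $P=k[x_0,x_1,x_2]$. Put $m=a+1$ and $K=(f,g)$, with $K^s=P$ for $s\le0$. We have
$$I^n=\sum_{j=0}^nK^{n-j}\m^{n+mj}=\sum_{j=0}^n(K^{n-j})_{\ge mn+j}.$$
Hence $I^n$ vanishes in degrees less than $mn$, and
\begin{equation}\label{powers}
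(I^n)_{mn+j}=(K^{n-j})_{mn+j}\qquad(j\ge0).
\end{equation}
Since $f,g$ is a regular sequence,
\begin{equation}\label{conormal}
K^i/K^{i+1}\cong(P/K)(-ai)^{i+1},
\end{equation}
with the monomials of degree $i$ in $f,g$ as a basis.

(1) The minimal primes of $K$ are the $a^2$ ideals $\p=(x_1-\alpha_ix_0,\,x_2-\alpha_jx_0)$, and $KP_\p=\p P_\p$ for each of them. By \eqref{conormal} the ideal $K^s$ is unmixed, so $K^s=\bigcap_\p\p^s$.

Let $v_\p$ be the monomial valuation with value $1$ on $x_0$ and value $2$ on the two given generators of $\p$. Its valuation ideals in $P$ are graded. A form $F$ lies in $\p^s$ if and only if $v_\p(F)\ge\deg F+s$. So \eqref{powers} says that
$$I^n=\m^{mn}\cap\bigcap_\p\{F\in P: v_\p(F)\ge(m+1)n\}.$$
This is an intersection of integrally closed ideals.

(2) We have $\dim_k(P/K)_\nu=a^2$ for $\nu\ge2a-2$. By \eqref{conormal}, it follows that $\dim_k(P/K^s)_\nu=a^2\binom{s+1}2$ whenever $\nu-as\ge a-2$. For $s=n-j$ and $\nu=mn+j$ we have $\nu-as=n+mj$. Summing over $0\le j<n$ in \eqref{powers} gives
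\begin{equation}\label{length}
\ell_R(R/I^n)=\binom{mn+2}3+a^2\binom{n+2}3\qquad(n\ge a-2).
\end{equation}
The value of this polynomial at $n=0$ is $-\e_3(I)$. Hence $\e_3(I)=0$.

(3) Let $\Lambda=\bigoplus_nk[u_1,u_2]_n\otimes_kP_n$ be the Segre ring of $\mathbb P^1\times\mathbb P^2$. It is standard graded of dimension four. The substitution $u_1\mapsto f$, $u_2\mapsto g$ maps $\Lambda$ onto the algebra $\bigoplus_n(I^n)_{mn}$. By \eqref{conormal} this map is bijective in degrees $n<a$, because $K$ has no nonzero element of degree less than $a$.

Suppose that $I^{a-1}=JI^{a-2}$. Expand the three generators of $J$ as power series, and let $l_1,l_2,l_3\in\Lambda_1$ correspond to their components of degree $m$. Comparing components of degree $m(a-1)$ gives $\Lambda_{a-1}=\sum_il_i\Lambda_{a-2}$. This is impossible since $\dim\Lambda=4$. Thus $I^{a-1}\ne JI^{a-2}$.

If $\depth G(I)\ge2$, then $\e_3(I)=\sum_{n\ge2}\binom n2\ell_R(I^{n+1}/JI^n)$ by \cite[Proposition 4.6]{HM97}. The term with $n=a-2$ is positive, contradicting (2). On the other hand $\depth G(I)\ge1$, because $I$ is normal.

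(4) For $a=4$, formula \eqref{length} holds for $n\ge2$. At $n=1$ its right-hand side is $51$, whereas $\ell_R(R/I)=\ell_R(R/\m^6)-6=50$. Since
$$\sum_{n\ge0}\binom{5n+7}3z^n=\frac{35+80z+10z^2}{(1-z)^4},$$
we get $h_I(z)=(35+80z+10z^2)+16-(1-z)^4$.
\end{proof}

By Remark \ref{variable}, Itoh's conjecture fails for normal ideals in regular local rings of every dimension $d\ge3$. For $a=4$ we have $(\e_0,\e_1,\e_2,\e_3)=(141,100,10,0)$, so $\delta(I)=1$ and $c(I)=3$. Thus the situation of \cite[Theorem 4.3]{MORT} does occur.

\section{The Sally modules which occur when $R$ is Gorenstein}

In this section we show that Theorem \ref{main} is sharp. The following lemma isolates the mechanism behind the example with $a=4$.

\begin{lem}\label{points}
Let $R$ be the local ring at a closed point of a normal Cohen-Macaulay complex variety of dimension $d\ge2$. Let $Y\to\operatorname{Spec}R$ be proper and birational with $Y$ normal. Let $\LL\subseteq\OO_Y$ be an invertible ideal, and put $\fb_n=\HH^0(Y,\LL^n)$. Let $\Gamma$ be a finite set of nonsingular closed points of $Y$, and $I$ an $\m$-primary ideal. Assume the following.
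\begin{itemize}
\item[(a)] $\sum_{n\ge0}\ell_R(R/\fb_{n+1})z^n=h(z)/(1-z)^{d+1}$ with $h$ a polynomial of degree at most $2$.
\item[(b)] $I\OO_Y=\II_\Gamma\LL$, where $\II_\Gamma$ is the ideal sheaf of $\Gamma$.
\item[(c)] The map $\rho_n:\fb_n\to\HH^0(Y,\LL^n/\II_\Gamma^n\LL^n)$ is surjective for $n\ge2$, and the cokernel of $\rho_1$ has length one.
\end{itemize}
Then $\delta(I)=1$ and $c(I)=d$.
\end{lem}

\begin{proof}
The ideal sheaf $I^n\OO_Y=\II_\Gamma^n\LL^n$ is integrally closed. Hence $\ov{I^n}\subseteq\HH^0(Y,I^n\OO_Y)=\ker\rho_n$. Equality holds because every valuation ring between $R$ and its fraction field has a center on $Y$. The target of $\rho_n$ has length $|\Gamma|\binom{n+d-1}d$. Therefore
$$h_I(z)=\tilde h(z)-(1-z)^{d+1},\qquad\text{where }\tilde h=h+|\Gamma| .$$
Since $\deg\tilde h\le2$, Taylor's formula gives
$$\ov\e_0(I)-\ov\e_1(I)+\ov\e_2(I)=\tilde h(0)=h_I(0)+1.$$
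So $\delta(I)=1$, and $c(I)=\deg h_I-1=d$.
\end{proof}

We apply the lemma to a double cover of a toric ring. The cover is obtained by adjoining the canonical module, a variant of the classical idealization \cite{Rei72}.

\begin{thm}\label{all}
For all integers $2\le c\le d$ there exist an analytically unramified Gorenstein normal local domain $R$ of dimension $d$ and an $\m$-primary ideal $I$ with $\delta(I)=1$ and $c(I)=c$.
\end{thm}

\begin{proof}
By Remark \ref{variable} we may assume that $d=c$. For $c=2$, take the maximal ideal of the surface $x_0^4+x_1^4+x_2^4=0$ over $\CC$ at the origin. Its associated graded ring is reduced, so it is a normal ideal with $h_\m(z)=1+z+z^2+z^3$. Hence $\delta(\m)=1$ and $c(\m)=2$.

Now let $c\ge3$, and put
$$r=c-3,\qquad\kappa=r+1,\qquad m=5\kappa,\qquad b=2\kappa+2 .$$

\noindent\emph{Step 1: the ring.} Grade $P=\CC[x_0,x_1,x_2,y_1,\dots,y_r]$ by
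$$\deg x_0=\deg x_1=1,\qquad\deg x_2=\kappa,\qquad\deg y_i=m-1.$$
Let $v$ be the monomial valuation with $v(x_0)=v(x_1)=1$, $v(x_2)=0$ and $v(y_i)=-1$. Set
\begin{align*}
A&=\{F\in P:v(F)\ge0\}=\CC[x_0,x_1,x_2,\ x_0y_i,\ x_1y_i\ (1\le i\le r)],\\
\omega&=\{F\in P:v(F)\ge r-1\}.
\end{align*}
Then $A$ is a normal semigroup ring of dimension $c$. By the theorems of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, it is Cohen-Macaulay, and its graded canonical module is spanned by the interior monomials. This module is $x_0x_1x_2y_1\cdots y_r\,\omega\cong\omega(-rm-3)$.

If $r\le1$, then $\omega=A$, so $A$ is Gorenstein. In that case we take $R=A_{A_+}$, and everything below that involves $w$ is to be omitted.

If $r\ge2$, let $\phi=1+\sum_iy_i^{2r-2}$, $w=\sqrt\phi$ and $A'=A\oplus\omega w$. For $\alpha,\beta$ in the fraction field of $A$, the element $\alpha+\beta w$ is integral over $A$ exactly when $\alpha\in A$ and $\beta^2\phi\in A$. Since $\phi$ is squarefree in $P$ and $v(\phi)=2-2r$, the last condition means that $\beta\in\omega$. Thus $A'$ is the integral closure of $A$ in a quadratic field extension, and so it is a normal domain.

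The ring $A'$ is a maximal Cohen-Macaulay $A$-module. Its canonical module $\Hom_A(A',\omega)$ is freely generated over $A'$ by the map $\alpha+\beta w\mapsto\beta$. So $A'$ is Gorenstein. As $(\omega w)^2\subseteq A_+$, there is only one prime of $A'$ over $A_+$. We let $R$ be the localization of $A'$ at this prime.

\medskip
\noindent\emph{Step 2: condition {\rm(a)}.} The elements $x_0^m$, $x_1^m$, $x_2^5$, $x_0y_i$, $x_1y_i$ have degree $m$. So $A$ has a homogeneous system of parameters $\theta$ in degree $m$. For any such $\theta$ we have $\ov{(\theta)^nA}=A_{\ge mn}$.

Let $Y$ be the normalized blow-up of $(\theta)R$ and $\LL=(\theta)\OO_Y$, so that $\fb_n=\ov{(\theta)^nR}$. This ideal is stable under $w\mapsto-w$. Also $\beta w\in\fb_n$ if and only if $\beta^2\phi\in\fb_{2n}$. Since $\phi$ has constant term $1$, it follows that $\fb_n$ is the localization of $A_{\ge mn}\oplus\omega_{\ge mn}w$.

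Both $A$ and $\omega$ are free over $\CC[\theta]$, with homogeneous bases in nonnegative degrees. The isomorphism
$$\Hom_{\CC[\theta]}\big(A,\CC[\theta](-cm)\big)\cong\omega(-rm-3)$$
pairs the degrees of these two bases so that each pair adds up to $3m-3$. Hence all these degrees are less than $3m$. A basis element of degree $\epsilon$ contributes $z^{\lfloor\epsilon/m\rfloor}$ to $h(z)$. This proves (a).

\medskip
\noindent\emph{Step 3: condition {\rm(b)}.} The chart of $\operatorname{Proj}\bigoplus_nA_{\ge mn}$ defined by $x_0^m$ has as coordinate ring the polynomial ring
$$O=\CC[x_0,\xi_1,\xi_2,\eta_1,\dots,\eta_r],\qquad\xi_1=\frac{x_1}{x_0},\quad\xi_2=\frac{x_2}{x_0^\kappa},\quad\eta_i=\frac{y_i}{x_0^{m-1}} .$$
The corresponding chart of $Y$ is obtained by adjoining $w$ and localizing at $A_+$. As $w^2\equiv1\pmod{x_0}$, this double cover is \'etale along $x_0=0$. Let $\Gamma$ be the set of $4b$ nonsingular points of $Y$ given by
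$$x_0=\eta_1=\dots=\eta_r=0,\qquad\xi_1^b=\xi_2^4=1,\qquad w=1,$$
and let $I=\HH^0(Y,\II_\Gamma\LL)$. Put $f=x_2^4-x_0^{4\kappa}$ and $g=x_1^b-x_0^b$. Then $I$ contains
$$x_0^{m+1},\quad x_0y_i,\quad x_0^{m-b}g,\quad x_0^\kappa f,\quad x_0^m(1-w),$$
and these generate $\II_\Gamma\LL$ on the chart.

The ideal $I$ also contains the elements $x_0y_i$, $x_1y_i$, $x_1^{m-b}g$ and $x_2f$ of degree $m$. Together with $x_0^m$ they generate an $A_+$-primary ideal, and hence they generate $\LL$. So $I$ generates $\LL$ outside the chart. This proves (b), and it shows that $I$ is $\m$-primary.

\medskip
\noindent\emph{Step 4: condition {\rm(c)}.} Since the cover is \'etale at $\Gamma$, division by $x_0^{mn}$ identifies the target of $\rho_n$ with
$$O/(x_0,\eta_1,\dots,\eta_r,\ \xi_1^b-1,\ \xi_2^4-1)^n .$$
This vector space has as a basis the monomials $x_0^i\eta^\mu\xi_1^\beta\xi_2^\gamma$ such that
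$$i+|\mu|+s\le n-1,\qquad\text{where }s=\lfloor\beta/b\rfloor+\lfloor\gamma/4\rfloor .$$
The product of such a monomial with $x_0^{mn}$ has degree $mn+i$ and equals
\begin{equation}\label{lift}
x_0^\alpha x_1^\beta x_2^\gamma\prod_j(x_0y_j)^{\mu_j},\qquad\text{where }\alpha=m(n-|\mu|)+i-\beta-\kappa\gamma .
\end{equation}
As $b\le4\kappa$, we have
$$\beta+\kappa\gamma\le(b-1)+3\kappa+4\kappa s=m+1+4\kappa s.$$
Hence $\alpha\ge(m+1)i+\kappa s-1$. So $\alpha\ge0$, and \eqref{lift} lies in $A_{\ge mn}$, unless
$$i=s=0,\qquad|\mu|=n-1,\qquad\beta=b-1,\qquad\gamma=3 .$$
In this remaining case \eqref{lift} is $x_0^{n-2}x_1^{b-1}x_2^3y^\mu$. For $n\ge2$ this monomial belongs to $P$ and has value $b-2\ge0$ under $v$, so it lies in $A_{\ge mn}$ as well. Thus $\rho_n$ is surjective for $n\ge2$.

For $n=1$, we have shown that the image contains every basis monomial other than $\xi_1^{b-1}\xi_2^3$. Since $w=1$ on $\Gamma$ and $\omega\subseteq A$, the image of $\rho_1$ is $\rho_1(A_m)$. It is spanned by monomials $\xi_1^\beta\xi_2^\gamma$ with $\beta+\kappa\gamma\le m$. Reducing $\beta$ modulo $b$ and $\gamma$ modulo $4$ preserves this inequality, whereas $(b-1)+3\kappa=m+1$. So the cokernel of $\rho_1$ has length one. Lemma \ref{points} now finishes the proof.
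\end{proof}

Itoh proved his conjecture when $\ov I=\m$ and $R$ is Gorenstein. Whether this case extends to all Cohen-Macaulay rings is recorded as open in \cite[Section 5]{MSV}. The next example shows that it does not.

\begin{ex}
Let $K=(x_1^4-x_0^4,\,x_2^4-x_0^4)$ in the standard graded ring $P=\CC[x_0,x_1,x_2]$. Let $p_1,\dots,p_{16}\in\mathbb P^2$ be its zeros. By the proof of Theorem \ref{counter}, the map
\begin{equation}\label{jets}
P_{5n}\to\bigoplus_{i=1}^{16}\OO_{p_i}/\m_{p_i}^n
\end{equation}
is surjective for $n\ge2$ and has corank one for $n=1$. The diagonal matrices of fourth roots of unity permute the points transitively. So the unique linear relation for $n=1$ involves all sixteen points. In particular $p_1,\dots,p_{15}$ impose independent conditions on quintics.

Let $\Sigma$ be the blow-up of $\mathbb P^2$ at $p_1,\dots,p_{15}$, with exceptional curves $E_i$ and line class $L$. Put $H=5L-\sum E_i$. The class $H-L$ moves in a pencil without fixed curves, $H\cdot E_i=1$, and $H^2=10$. So $H$ is ample by Nakai's criterion. We have $\HH^1(\Sigma,nH)=0$ for $n\ge0$ by the preceding paragraph, and for $n<0$ by Kodaira vanishing. Hence $A=\bigoplus_{n\ge0}\HH^0(\Sigma,nH)$ is a normal Cohen-Macaulay domain of dimension three. Since $\dim_\CC A_n=\binom{5n+2}2-15\binom{n+1}2$, its Hilbert series is $(1+3z+6z^2)/(1-z)^3$.

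Let $R=A_{A_+}$, and let $Y$ be the total space of $\OO_\Sigma(-H)$, restricted over $\operatorname{Spec}R$. Let $\LL$ be the ideal of the zero section, and let $\Gamma$ be the point $p=p_{16}$ of the zero section. We check the conditions of Lemma \ref{points} for $I=\m$.
\begin{itemize}
\item[(a)] This holds because $\fb_n=A_{\ge n}R$.
\item[(b)] The space $A_1=K_5$ generates $\II_p(H)$ on $\Sigma$, and by \eqref{jets} some element of $A_2$ does not vanish at $p$. So $\m\OO_Y=\II_\Gamma\LL$.
\item[(c)] The map $\rho_n$ is given by the maps $A_{n+j}\to\OO_{\Sigma,p}/\m_p^{n-j}$ for $0\le j<n$. They are surjective for $n\ge2$ by \eqref{jets}, and $\rho_1$ is the zero map to $\CC$.
\end{itemize}
Thus $\delta(\m)=1$ and $c(\m)=3$. By Theorem \ref{main}, $\ov\e_3(\m)=0$ and $\depth\ov G(\m)=1$.
\end{ex}

\begin{rem}
In regular local rings the value $c=2$ occurs by the example of Huckaba and Huneke (see \cite[Example 3.8]{MORT}), and $c=3$ occurs by Theorem \ref{counter}. We have not determined which larger values occur when $R$ is regular.
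\end{rem}

\end{document}
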